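\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathfrak C}
\newcommand{\KK}{\mathbf K}
\newcommand{\II}{\mathbf I}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ac}[1]{\langle #1\rangle}
\newcommand{\sbq}{\subseteq}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PC}{PC}

\title[A dividing line for Karp complexity]{A dividing line for Karp complexity\\ among distal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
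A complete theory is \emph{controllable} if some pseudo-elementary class of its models has, for each $\lambda$, only a set of $L_{\infty,\lambda}$-equivalence classes. We determine the controllable theories among the distal, finitely homogeneous theories that weakly eliminate imaginaries. Either the class of all homogeneous models is controlled, or the theory has one of two strong order properties. Each of these properties rules out controllability in an arbitrary theory.
\end{abstract}

\maketitle

\section{Introduction}

Counting models cannot distinguish one unstable theory from another, since each has the maximal number of models in every large cardinality \cite{Shc}. Laskowski and Shelah \cite{LS1} proposed a coarser test, in the hope of finding dividing lines among unstable classes. They call a class \emph{controlled} if, for each $\lambda$, its members fall into only a set of $L_{\infty,\lambda}$-equivalence classes. Let us call a complete theory \emph{controllable} if some nonempty pseudo-elementary class of its models is controlled. They proved that dense linear order is controllable, the doubly transitive orders being a witness. In \cite{LS2} they proved that no theory with the independence property is controllable. These results leave open where the line between structure and non-structure runs among the unstable NIP theories. As far as we know, dense linear order has remained essentially the only unstable example on the structure side.

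We locate this line for the distal theories that eliminate quantifiers in a finite relational language and weakly eliminate imaginaries. Distality is Simon's notion of a purely unstable NIP theory \cite{Si}. Our main result, Theorem~\ref{main}, says that four conditions on such a theory are equivalent: it is controllable; the class of \emph{all} its homogeneous models is controlled; it has neither the $\omega$-order property nor the everywhere order property; and it is \emph{local}. Locality means that any two types have a bounded number of amalgams and that orthogonal complements of definable sets are stably embedded. For the dp-minimal theories in this class, the dividing line is exactly monadic NIP (Corollary~\ref{dpmin}).

The proof has a structure half and a non-structure half. In Section~\ref{structure} we show that the homogeneous models of a local theory form a controlled class. This includes the doubly transitive orders, and gives new examples such as the homogeneous dense ordered binary trees. In Section~\ref{nonstructure} we show that no theory with either of the two order properties is controllable. That theorem needs no other hypothesis. It applies to two independent linear orders and to trees with a level function, so the dividing line lies well inside NIP, even for finitely homogeneous theories. Section~\ref{line} shows that the two halves meet.

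The chains of Section~\ref{structure} are modelled on the decomposition trees of Droste and Shelah \cite{DS}, as they are used in \cite{LS1}. The use of stationary sets in Section~\ref{nonstructure} comes from Shelah's many-model arguments for unsuperstable theories \cite{Shc}. The bound on amalgams is a form of the indiscernible triviality studied by Braunfeld and Laskowski \cite{BL}.

Several questions remain. We do not know whether weak elimination of imaginaries can be dropped, nor what replaces locality when stable and distal behavior are mixed. For linear orders, \cite{LS1} bounds the Karp complexity by $\omega$. Our general bound depends on $\lambda$, and we do not know whether it has to.

\section{Controlled classes and local theories}

In this section we fix our terms and record the results that we quote. We write $KC_\lambda(\KK)$ for the $\lambda$-Karp complexity of a class $\KK$, as in \cite{LS1}. We use it only through Fact~\ref{karp}.

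\begin{defn}
Let $T$ be a complete $L$-theory. For a consistent $T_1\supseteq T$, $\PC(T_1,T)$ is the class of $L$-reducts of models of $T_1$. The theory $T$ is \emph{controllable} if some $\PC(T_1,T)$ is controlled. $\Hom(T)$ is the class of \emph{homogeneous} models of $T$, those in which every finite partial elementary map extends to an automorphism.
\end{defn}

The class $\Hom(T)$ is pseudo-elementary, as one can name the automorphisms by $(2n+1)$-ary functions. For dense linear order it is the class of doubly transitive orders.

\begin{fact}[{\cite[Proposition 2.4]{LS1}, \cite[Proposition 1.1, Theorem 1.2]{LS2}}]\label{karp}
\mbox{}
\begin{enumerate}
\item $KC_\lambda(\KK)<\infty$ if and only if the members of $\KK$ realize only a set of $L_{\infty,\lambda}$-types of sequences of length less than $\lambda$. The class is controlled if and only if this holds for all $\lambda$.
\item $\KK$ is controlled if for each $\mu$ there is a $\kappa$ such that each member of $\KK$ realizes at most $\kappa$ $L_{\infty,\mu^+}$-types of sequences of length $\mu$.
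\item No theory with the independence property is controllable.
\end{enumerate}
\end{fact}

We work in a monster model $\C$. Tuples are finite, and are real unless we say otherwise. We write $\ac S$ for the algebraic closure of $S$ in $\C$, and call $S$ \emph{closed} if $S=\ac S$.

A complete theory with infinite models is \emph{finitely homogeneous} if it eliminates quantifiers in a finite relational language. Such a theory is $\aleph_0$-categorical, and $r\ge2$ will bound the arities. A theory \emph{weakly eliminates imaginaries} if every imaginary $e$ is definable over a real tuple that is algebraic over $e$. An NIP theory is \emph{distal} if, whenever $I+a+J$ is indiscernible, $I$ and $J$ are infinite without endpoints, and $I+J$ is indiscernible over $A$, the whole sequence is indiscernible over $A$ \cite[Lemma 2.7]{Si}.

\begin{fact}\label{distal}
Let $T$ be finitely homogeneous and distal. For each $n$ there is a $k$ such that the following hold for every $n$-tuple $w$.
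\begin{enumerate}
\item If $(c_t:t\in\RR)$ is indiscernible, there is $K\sbq\RR$ of size at most $k$ such that $\tp(c_{t_1}\dots c_{t_m}/w)$ depends only on the order type of $t_1,\dots,t_m$ over $K$. Here $k$ may also depend on the length of the $c_t$.
\item Every finite $B$ has a subset $B_0$ of size at most $k$ with $\tp(w/B_0)\vdash\tp(w/B)$.
\end{enumerate}
\end{fact}

Part (1) is shrinking of indiscernibles (\cite{BB}; see \cite[Section 1.2]{Si}), made uniform by compactness. Part (2) is the existence of strong honest definitions \cite[Theorem 21]{CS}. Both are applied to the finitely many atomic formulas.

\begin{defn}
Let $X\sbq\C$ be $A$-invariant. We write $a\perp_AX$, and say that $a$ is \emph{orthogonal} to $X$ over $A$, if all $A$-conjugates of $a$ have the same type over $A\cup X$. The set of elements orthogonal to $X$ over $A$ is written $X^\perp$ when $A$ is understood.
\end{defn}

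\begin{defn}
An $\aleph_0$-categorical theory is \emph{local} if it satisfies:
\begin{itemize}
\item[(L1)] For each $n$ there is a $k$ such that, for every set $A$ and all $p,q\in S_n(A)$, the partial type $p(x)\cup q(y)$ has at most $k$ completions over $A$.
\item[(L2)] If $A$ is finite and closed and $X$ is $A$-definable, then $X^\perp$ is stably embedded. That is, every definable relation on $X^\perp$ can be defined with parameters from $X^\perp$.
\end{itemize}
\end{defn}

For example, in a dense linear order $X^\perp$ consists of $A$ and those intervals determined by $A$ that miss $X$. This theory is local.

\section{Homogeneous models of local theories}\label{structure}

Throughout this section $T$ is finitely homogeneous, distal and local, and weakly eliminates imaginaries. The letters $A$ and $B$ denote small closed sets. Our plan is to split each tuple over $A$ into an isolated part and finitely many non-isolated parts. Homogeneity will take care of the former, and the latter will be exhausted by a chain chosen from a bounded family.

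A \emph{patch} over $A$ is the set of realizations of finitely many 1-types over $A$. By (L1), the $n$-tuples from a patch realize finitely many types over $A$. So every $A$-invariant relation on a patch is relatively definable. By Ramsey's theorem and quantifier elimination, every infinite sequence of $n$-tuples from a patch has an infinite $A$-indiscernible subsequence.

A type over any set $S$ has finitely many extensions to $\ac S$. Indeed, equality of types over $\ac S$ is relatively definable on it and has boundedly many classes. Hence a patch over $A$ is also a patch over $\ac{Ab}$ for every tuple $b$.

The first two lemmas do not use (L2).

\begin{lemma}\label{code}
Let $E$ be an $A$-invariant equivalence relation on the $A$-conjugates of $a$. There is a tuple $b$, called a \emph{code} for the class of $a$, such that every automorphism over $Ab$ fixes this class, and $b$ has finite orbit under the automorphisms over $A$ that fix this class. In particular $b\sbq\ac{Aa}$, and if $E$ has finitely many classes then it has only one.
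\end{lemma}

\begin{proof}
As $E$ is relatively definable, by compactness it is the restriction of an $A$-definable equivalence relation. Apply weak elimination of imaginaries. If there are finitely many classes, then $b\sbq A$.
\end{proof}

\begin{lemma}\label{orth}
Let $X$ and $Y$ be $A$-invariant and let $B\supseteq A$.
\begin{enumerate}
\item If the $B$-conjugates of $a$ realize finitely many types over $A\cup X$, then $a\perp_BX$. In particular, $a\perp_AX$ implies $a\perp_BX$.
\item $X^\perp$ is closed, and every tuple from it is orthogonal to $X$. Hence $X\sbq Y^\perp$ if and only if $Y\sbq X^\perp$; we then write $X\perp_AY$.
\item If a tuple or imaginary $v$ is not orthogonal to $X$ over $A$, there is an $A$-indiscernible sequence $(x_t:t\in\RR)$ of tuples from $X$ with $x_0\not\equiv_{Av}x_1$.
\item Let $P\perp_AQ$ be patches. For finite closed $A_0\sbq A$, let $P_0$ and $Q_0$ be the sets of $A_0$-conjugates of their elements. Then $P_0\perp_{A_0}Q_0$ for all sufficiently large $A_0$.
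\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $c$ be a tuple from $B$. By (L1), the $B$-conjugates of $a$ realize finitely many types over $AcX$. By Lemma~\ref{code} they realize only one.

(2) Let $b$ be algebraic over $A$ and finitely many elements of $X^\perp$. By (L1), the $A$-conjugates of $b$ realize finitely many types over $A\cup X$. Now apply (1).

(3) Choose a tuple $x$ from $X$ such that $\tp(v/A)\cup\tp(x/A)$ is incomplete. Call two conjugates of $x$ equivalent if they have the same type over $Av'$ for every conjugate $v'$ of $v$. There is more than one class, so there are infinitely many. Thus there is an $A$-indiscernible sequence of pairwise inequivalent conjugates. A suitable conjugate of this sequence is as required.

(4) By (1) it is enough to find one such $A_0$. If there is none, then for each $A_0$ there are $y\equiv_{A_0}y'$ in $Q_0$, and $r$-tuples $x$ from $P_0$ and $c$ from $A_0$, with $y\not\equiv_{xc}y'$. For a fixed finite $A_1$, the condition $y\equiv_{\ac{A_1c}}y'$ is first order in $y,y',c$, by $\aleph_0$-categoricity. So compactness gives $y,y'\in Q$, $x\sbq P$ and $c$ with $y\equiv_{\ac{Ac}}y'$ and $y\not\equiv_{xc}y'$. This contradicts (1).
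\end{proof}

We use the following consequences freely: $X^{\perp\perp\perp}=X^\perp$; $X\cap X^\perp\sbq A$; and if $a\perp_AX_i$ for every $i$, then $\tp(a/A)\vdash\tp(a/\ac{A\cup\bigcup_iX_i})$.

Let $\cl(S)$ be the set of elements of $\C$ whose type over $S$ is isolated. By the finiteness statements above, $\cl(S)=\cl(\ac S)$, and a tuple has isolated type if and only if each coordinate does. We also have the following rules.
\begin{itemize}
\item An $Ab$-definable subset of a patch over $A$ lies in $\cl(Ab)$. In particular $\cl(A)\sbq\cl(Ab)$ for every tuple $b$.
\item If $A\sbq S\sbq\cl(A)$ then $\cl(S)\sbq\cl(A)$.
\item If $A\sbq S$ and $\tp(a/A)\vdash\tp(a/S)$, then $a\sbq\cl(A)$ if and only if $a\sbq\cl(S)$.
\end{itemize}
Note that $\cl$ need not increase when infinitely many parameters are added. Call a finite set $F$ \emph{independent} over $A$ if no $x\in F$ lies in $\cl(A\cup F\setminus\{x\})$. Distality enters this section through the next lemma.

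\begin{lemma}\label{breadth}
\mbox{}
\begin{enumerate}
\item For each $A$-indiscernible $(a_t:t\in\RR)$ there is a $k$ such that each term is isolated over $A$ together with any $k$ earlier and $k$ later terms.
\item The independent subsets of a patch over $A$ have bounded size.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y$ be an $r$-tuple of variables. By distality these conditions are jointly inconsistent: replacing $a_0$ by $x$ leaves the sequence indiscernible; $(a_t:t\ne0)$ is indiscernible over $y$; and $x\not\equiv_ya_1$. By compactness, one formula over $\{a_t:t\ne0\}$ satisfied by $a_0$ implies $x\equiv_ya_1$ for all $y\in A^r$. This formula implies $\tp(a_0/A)$, and (1) follows.

(2) Otherwise Ramsey's theorem gives arbitrarily long finite $A$-indiscernible independent sequences. The type of such a sequence is determined by its length and the type of its first $r$ terms, for which there are finitely many choices. So there is an infinite $A$-indiscernible sequence whose finite subsets are all independent, contradicting (1).
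\end{proof}

Let $P$ be a definable patch over $A$. A \emph{base} for $P$ is a finite closed $A_0\sbq A$ over which $P$ is definable, such that $\tp(x/A_0)\vdash\tp(x/A)$ for all tuples $x$ from $P$. A base exists, since only $r$-tuples need be considered. Computing complements over $A_0$, we have $A\sbq P^\perp$. So $S=P^{\perp\perp}$ contains $P$ and is again a definable patch over $A$ with base $A_0$. By (L2) it is stably embedded. We call $S$ a \emph{hull} of $P$.

The \emph{trace} of $a$ on an $A$-invariant set $X$ is the set of $A$-conjugates of $a$ with the same type as $a$ over $A\cup X$.

\begin{lemma}\label{trace}
Let $b$ code the trace of $a$ on $X$. Then $a\perp_{\ac{Ab}}X$ and $b\sbq X^{\perp\perp}$. If $X$ is a hull, then $b\sbq\ac{A\cup(X\cap N)}$ for every model $N\supseteq Aa$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{orth}(1). Pairs of conjugates of $a$ realize finitely many types over $A$. So there are a patch $P\sbq X$ and a tuple $d$ from $A$ such that conjugates with the same type over $dP$ have the same trace on $X$.

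Suppose that $S\supseteq P$ is $A$-definable and stably embedded. Choose a tuple $s$ from $S$ that defines the restrictions to $S$ of all atomic formulas with parameters from $ad$. Automorphisms over $As$ fix the trace, so $b\sbq\ac{As}$. Taking $S=X$ gives the last assertion, since $s$ can be chosen in $N$.

Now let $Q\sbq X^\perp$ be a patch. Choose $A_0$ as in Lemma~\ref{orth}(4) and take $S=P_0^{\perp\perp}$, computed over $A_0$. Then $s\perp_{A_0}Q_0$, so $s\perp_AQ$, so $b\perp_AQ$. As $Q$ was arbitrary, $b\sbq X^{\perp\perp}$.
\end{proof}

Put $W(A)=\cl(A)^\perp$. A code for the trace of $a$ on $W(A)$ is called a \emph{wild part} of $a$ over $A$. It lies in $W(A)\cap\ac{Aa}$.

\begin{lemma}\label{wild}
If $b$ is a wild part of $a$ over $A$, then $a\sbq\cl(Ab)$. Consequently $\cl(A)^{\perp\perp}=\cl(A)$.
\end{lemma}

\begin{proof}
Otherwise no formula in $\tp(a/Ab)$ implies $\tp(a/A)$. By compactness there are $a'\equiv_{Ab}a$ and an $r$-tuple $c$ such that $a'\not\equiv_ca$ and $c$ lies in every $A$-definable set containing $A$. If $P$ is the set of realizations of an isolated 1-type, then $P^\perp$, computed over a base, is one of these sets. Thus $c\sbq W(A)$. But $a$ and $a'$ have the same trace on $W(A)$, a contradiction. Finally, the wild part of an element of $W(A)^\perp$ lies in $A$.
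\end{proof}

\begin{lemma}\label{dom}
If $X$ is $A$-invariant and $\ac{Aw}\cap X^\perp=A$, then $w\sbq\cl(AF)$ for some finite $F\sbq X$.
\end{lemma}

\begin{proof}
We first observe:
\begin{itemize}
\item[$(*)$] If $B\supseteq A$ and $v\not\perp_BX$, then $v\not\sbq W(\ac{BF})$ for some finite $F\sbq X$.
\end{itemize}
Indeed, take $(x_t)$ as in Lemma~\ref{orth}(3) over $B$, and let $F$ consist of enough terms before $x_0$ and after $x_1$. Then $x_0$ and $x_1$ realize the same isolated type over $\ac{BF}$, and $v$ distinguishes them.

For $A$-conjugates of $w$, put $w'\sim w''$ if $\cl(AFw')=\cl(AFw'')$ for some finite $F\sbq X$. This equality persists when $F$ grows, so $\sim$ is an equivalence relation. Let $u$ code the class of $w$. Given a finite $F\sbq X$, let $w_1$ be a wild part of $w$ over $B=\ac{AF}$. Then $\cl(Bw)=\cl(Bw_1)$, so automorphisms over $Bw_1$ fix the class of $w$. Hence $u\sbq\ac{Bw_1}\sbq W(B)$. By $(*)$ we get $u\perp_AX$, so $u\sbq A$. Thus $\sim$ has a single class.

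Next consider finite sets $F\sbq X$ and chains of closed sets
\[B=\ac{AF}\sbq C_m\subsetneq\dots\subsetneq C_0=\ac{Bw}\]
with $C_i=\ac{Bv_i}$ and $w\sbq\cl(C_m)$. Their length is bounded. To see this, use Neumann's lemma to choose $w^i\equiv_{C_i}w$ with $\ac{Bw^i}\cap C_0=C_i$. An automorphism over $Bw$ has finite orbits on $C_0$, so it cannot map one $C_i$ onto another. Therefore the $w^i$ have distinct types over $Bw$, and (L1) bounds $m$.

Choose such a chain with $m$ maximal, and put $v=v_m$. We claim that $v\perp_BX$. If not, take a finite $F'\sbq X$ with $v\not\sbq W(\ac{BF'})$. For $i=m,\dots,1$ in turn, replace $F'$ by a $C_i$-conjugate so that $v_{i-1}\not\sbq\ac{C_iF'}$. Each step preserves what was arranged before. The sets $\ac{C_iF'}$ then form a chain of the same length over $\ac{BF'}$, and a wild part of $v$ over $\ac{BF'}$ extends it. This contradicts maximality.

Let $(w',v')$ be any $B$-conjugate of $(w,v)$. As $w'\sim w$, there is a finite $F'$ with $F\sbq F'\sbq X$ and $v'\sbq\cl(AF'w)=\cl(BF'v)$. Since $v'\perp_{\ac{Bv}}X$, we get $v'\sbq\cl(Bv)$. So the $B$-conjugates of $v$ form a finite union of isolated types over $Bv$, which is a definable set. Hence $v\sbq\cl(B)$, and so $w\sbq\cl(B)$.
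\end{proof}

\begin{lemma}\label{fg}
For each patch $P$ over $A$ there is a patch $H\sbq P^{\perp\perp}$ such that, for every $a$, some tuple $b$ from $H\cap\ac{Aa}$ satisfies $a\perp_{\ac{Ab}}P$.
\end{lemma}

\begin{proof}
A \emph{slice} is a subset of some $P^m$, $m\le r$, defined by an atomic formula with parameters from $\C$. Each slice has a code in the sense of Lemma~\ref{code}. The code is algebraic over $A$ and a code for the trace of the parameters on $P$, so it lies in $P^{\perp\perp}$. The trace of any $a$ on $P$ is determined by finitely many slices with parameters in $Aa$. It therefore suffices to show that there are finitely many slices up to $A$-conjugacy. We can then let $H$ consist of the conjugates of the coordinates of their codes.

By Lemma~\ref{dom}, the code of a slice lies in $\cl(AF)$ for some finite $F\sbq P$. A minimal such $F$ is independent, so there are finitely many possibilities for its type over $A$. Fix $F$, put $B=\ac{AF}$, and consider only slices with a code in $\cl(B)$. Choose a finite $F'$ with $F\sbq F'\sbq P$ that realizes every type over $B$ of an $r$-tuple from $P$. Put $B'=\ac{AF'}$ and $Y=P\cap\cl(B')$. This is a definable patch over $B'$.

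Two of our slices that agree on $Y$ are equal. Indeed, let $b\sbq\cl(B)$ list their codes, let $x\in P^m$, and let $w$ be a wild part of $x$ over $B$. Some $B$-conjugate $w'$ of $w$ lies in $B'$. As $w\perp_B\cl(B)$, an automorphism over $Bb$ sends $w$ to $w'$. It preserves both slices and sends $x$ into $Y$.

Let $S$ be a hull of $Y$ with base $B_0$. By $\aleph_0$-categoricity, the restriction of a slice to $Y$ is definable over $B_0$ and a tuple from $S$ of bounded length. Such tuples realize finitely many types over $B'$. So there are finitely many restrictions up to $B'$-conjugacy.
\end{proof}

For each $A$, fix a maximal family $(P_i)$ of pairwise orthogonal subsets of $W(A)$, each the set of realizations of a nonalgebraic 1-type over $A$. Let $H_i\sbq P_i^{\perp\perp}$ be given by Lemma~\ref{fg}. We call the $H_i$ the \emph{components} over $A$. The sets $P_i^{\perp\perp}$ are orthogonal to each other and to $\cl(A)$.

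\begin{lemma}\label{decomp}
For each tuple $a$, the set $\Lambda(a)=\{i:a\not\perp_AP_i\}$ is finite, and $a\sbq\cl(Ab)$ for some tuple $b$ from $\ac{Aa}\cap\bigcup_{i\in\Lambda(a)}H_i$. For $i\notin\Lambda(a)$ we have $a\perp_AP_i^{\perp\perp}$.
\end{lemma}

\begin{proof}
Let $X=\bigcup P_i$ and let $b_i$ code the trace of $a$ on $P_i$. The trace on $X$ is determined by the trace on a patch, which lies in $\bigcup_{j\in J}P_j$ for some finite $J$. By Lemma~\ref{trace}, $a$ is orthogonal to $X$ over $\ac{A\cup\bigcup_{j\in J}b_j}$, so this set contains every $b_i$. For $i\notin J$ we get $b_i\sbq P_i^\perp\cap P_i^{\perp\perp}=A$. Hence $\Lambda(a)\sbq J$.

By maximality, $W(A)\cap X^\perp=A$. Lemma~\ref{dom}, applied to a wild part of $a$, gives a finite $F\sbq X$ with $a\sbq\cl(AF)$. Lemma~\ref{fg} gives $b$ from the required set with $a\perp_{\ac{Ab}}X$. So $a\sbq\cl(Ab)$. The last assertion is immediate.
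\end{proof}

Now fix $N\in\Hom(T)$ and an infinite cardinal $\mu$. We write $X^N$ for $X\cap N$.

\begin{lemma}\label{atomic}
Every elementary bijection $f:A\to A'$ between closed subsets of $N$ extends to an elementary bijection $\cl(A)^N\to\cl(A')^N$.
\end{lemma}

\begin{proof}
We build a continuous chain of elementary bijections $f_\alpha:A_\alpha\to A'_\alpha$ between closed sets, starting with $f$. If $\cl(A_\alpha)\neq A_\alpha$, let $S$ be a hull of a nonalgebraic isolated 1-type over $A_\alpha$. Choose $g\in\Aut(N)$ that agrees with $f_\alpha$ on a base of $S$. Then $f_\alpha\cup(g|S^N)$ is elementary. Extend it to $A_{\alpha+1}=\ac{A_\alpha\cup S^N}$. The process stops when $\cl(A_\alpha)=A_\alpha$. The ranges grow by hulls in the same way, so it suffices to show that $\cl(A_\alpha)^N=\cl(A)^N$ for all $\alpha$. Inductively $A_\alpha\sbq\cl(A)$, which gives $\cl(A_\alpha)\sbq\cl(A)$.

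For the converse, fix $a\in\cl(A)^N$. We show by induction that
\[a'\equiv_{A_\alpha}a\quad\text{implies}\quad\tp(a'/\ac{Aa})\vdash\tp(a'/\ac{A_\alpha a}).\]
Only the successor step needs comment. Let $b$ code the trace of $a$ on $S$ over $A_\alpha$. By Lemma~\ref{trace}, $b\sbq\ac{A_\alpha a}\cap A_{\alpha+1}$. If $a'\equiv_{A_{\alpha+1}}a$, then $a'$ is orthogonal to $S$ over $\ac{A_\alpha b}$, hence over $\ac{A_\alpha a}$. So its type over $\ac{A_\alpha a}$ implies its type over $\ac{A_{\alpha+1}a}$, as needed.

It follows that the set of realizations of $\tp(a/A_\alpha)$ is a union of extensions of $\tp(a/A)$ to $\ac{Aa}$. These are isolated and finite in number, so $a\in\cl(A_\alpha)$.
\end{proof}

\begin{lemma}\label{product}
Let $A\sbq N$, let $h$ be an elementary permutation of $\cl(A)^N$ over $A$, and let $\sigma_i\in\Aut(N/A)$ for each component $H_i$. Some automorphism of $N$ extends $h$ and every $\sigma_i|H_i^N$.
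\end{lemma}

\begin{proof}
By orthogonality, $h$ and the maps $\sigma_i|(P_i^{\perp\perp})^N$ combine to an elementary permutation of the union $U$ of their domains. Extend it to $\ac U$. By Lemma~\ref{atomic} it suffices to show that $N\sbq\cl(U)$.

Given $a\in N$, let $B$ be the closure of $A$ together with codes for the traces of $a$ on $\cl(A)$ and on the sets $P_i^{\perp\perp}$, $i\in\Lambda(a)$. Then $B\sbq\ac U$ by Lemmas~\ref{trace} and~\ref{wild}, and $\tp(a/B)\vdash\tp(a/\ac U)$. By Lemma~\ref{decomp}, $a\in\cl(Bb)$ for a tuple $b$ from $U$. Hence $a\in\cl(U)$.
\end{proof}

\begin{lemma}\label{patch}
Let $H$ be a patch over $A\sbq N$.
\begin{enumerate}
\item $\Aut(N/A)$ has finitely many orbits on $(H^N)^n$ for each $n$.
\item There is $F\sbq H^N$ of size at most $\mu$ with the following property. If $Z\sbq H^N$ has size at most $\mu$, then either $Z\sbq\cl(AE)$ for a finite $E\sbq H^N$, or two elements of $Z$ have the same type over $A$ and different types over $AF$.
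\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise there is an $A$-indiscernible sequence $(a_j:j<\omega)$ of tuples in distinct orbits. Take $k$ as in Lemma~\ref{breadth}(1), and let $B$ be the closure of $A$ and the $a_j$ with $j\le2k+1$, $j\ne k,k+1$. Then $a_k$ and $a_{k+1}$ realize the same isolated type over $B$, so $\cl(Ba_k)=\cl(B)=\cl(Ba_{k+1})$. By Lemmas~\ref{atomic} and~\ref{product} they are conjugate under $\Aut(N/B)$, a contradiction.

(2) Say that $F$ \emph{absorbs} $Z$ if there is a finite $E\sbq H^N$ such that each $z\in Z$ lies in $\cl(AEF_0)$ for some finite $F_0\sbq F$. We claim that some $F$ of size at most $\mu$ absorbs every $Z$ of size at most $\mu$. If not, choose $Z_0,Z_1,\dots$ such that $\bigcup_{j<i}Z_j$ does not absorb $Z_i$. Given $k$, choose $z_k,\dots,z_0$ in this order, where $z_i\in Z_i$ witnesses the failure for $E=\{z_{i+1},\dots,z_k\}$. These elements are independent, contradicting Lemma~\ref{breadth}(2) for large $k$.

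Take such an $F$. If the second alternative fails, then $Z$ realizes finitely many types over $AF$, hence over $AFE$. So a single $F_0$ works for all $z\in Z$.
\end{proof}

For each $A\sbq N$ of size at most $\mu$ and each component $H$ over $A$, fix a set $F(A,H)$ as in (2), and fix representatives of the orbits in (1).

\begin{defn}
A \emph{$\mu$-chain} from $A$ is a continuous chain $(A_j:j\le\delta)$, where $\delta<\mu^+$, $A_0=A$, and $A_{j+1}=\ac{A_j\cup F(A_j,H)}$ for some component $H$ over $A_j$. A \emph{successor} of $A$ is a set $\ac{A_\delta\cup E}$, where $A_\delta$ ends a $\mu$-chain from $A$, and $E$ consists of one representative tuple from each of at most $\mu$ components over $A_\delta$.
\end{defn}

There are at most $2^\mu$ components at each stage. So $A$ has at most $2^\mu$ successors, each of size at most $\mu$.

\begin{prop}\label{key}
Let $A\sbq N$ have size at most $\mu$. Every successor $A^+$ satisfies $\cl(A)\sbq\cl(A^+)$. For each $Z\sbq N$ of size at most $\mu$ there are a successor $A^+$ and $\sigma\in\Aut(N/\cl(A)^N)$ with $\sigma Z\sbq\cl(A^+)$.
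\end{prop}

\begin{proof}
Each step adds elements that are orthogonal to all isolated types. So an isolated type over $A$ remains complete at every stage, which proves the first assertion.

We build a $\mu$-chain. For a component $H$ over $A_j$, put $Z_H=H\cap\ac{A_jZ}$. If some $Z_H$ is not contained in $\cl(A_jE)$ for any finite $E\sbq H^N$, use this $H$ to form $A_{j+1}$. Then two elements of $\ac{A_jZ}$ have the same type over $A_j$ but not over $A_{j+1}$. When $j$ is a limit, they lie in $\ac{A_iZ}$ for some $i<j$. If the construction ran for $\mu^+$ steps, Fodor's lemma would give the same pair at two different stages, which is impossible. So it stops at some $\delta<\mu^+$.

At most $\mu$ components over $A_\delta$ have $Z_H\not\sbq A_\delta$. For each of them choose a tuple $e_H$ from $H^N$ with $Z_H\sbq\cl(A_\delta e_H)$. By Lemma~\ref{decomp}, each $a\in Z$ is isolated over $A_\delta$ and finitely many $e_H$, and is orthogonal to all the other components. So $Z\sbq\cl(A_\delta\cup\bigcup_He_H)$. By Lemma~\ref{product}, a single automorphism over $\cl(A_\delta)^N$ sends each $e_H$ to the representative of its orbit.
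\end{proof}

\begin{theorem}\label{upper}
Let $T$ be a finitely homogeneous, distal, local theory that weakly eliminates imaginaries. Each $N\in\Hom(T)$ realizes at most $2^{2^\mu}$ $L_{\infty,\mu^+}$-types of sequences of length $\mu$. Hence $\Hom(T)$ is controlled.
\end{theorem}

\begin{proof}
To a sequence $\bar a$ of length $\mu$ attach the tree of finite sequences $(A^0,\dots,A^n)$ in which $A^0=\ac{\bar a}$ and each term is a successor of the one before. The sets in this tree have at most $2^\mu$ elements in all. Call $\bar a$ and $\bar a'$ \emph{similar} if an elementary bijection $f$ between the unions of their trees carries $\bar a$ to $\bar a'$ and one tree onto the other. There are at most $2^{2^\mu}$ similarity classes. We show that similar sequences have the same $L_{\infty,\mu^+}$-type.

Consider the maps $\tau'h\tau$, where $\tau,\tau'\in\Aut(N)$, the set $A$ occurs in the tree of $\bar a$, and $h:\cl(A)^N\to\cl(fA)^N$ is an elementary bijection extending $f|A$. By Lemma~\ref{atomic} one of them sends $\bar a$ to $\bar a'$.

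Take such a map and a set $Z$ of size at most $\mu$. Apply Proposition~\ref{key} to $\tau Z$ to get $A^+$ and $\sigma$. Let $h^+:\cl(A^+)^N\to\cl(fA^+)^N$ be an elementary bijection extending $f|A^+$. It maps $\cl(A)^N$ onto $\cl(fA)^N$. By Lemma~\ref{product} there is $\rho\in\Aut(N)$ such that $\rho h^+$ extends $h$. Then $(\tau'\rho)h^+(\sigma\tau)$ extends $\tau'h\tau$ and is defined on $Z$. The argument for ranges is symmetric. So these maps form a back-and-forth system for $L_{\infty,\mu^+}$. Fact~\ref{karp}(2) finishes the proof.
\end{proof}

\section{Two strong order properties}\label{nonstructure}

In this section $T$ is an arbitrary complete theory. We describe two obstructions to controllability. The first is akin to Shelah's ird-patterns \cite{Shc} and to the patterns behind his strong$^2$ dependence \cite{Sh863}.

\begin{defn}
$T$ has the \emph{$\omega$-order property} if there are a formula $\psi(x,y,u)$ and tuples $a_\sigma,b_\sigma$ ($\sigma\in{}^{<\omega}\omega$) and $c_{n,i}$ ($n,i<\omega$) such that, for $n<\lg(\sigma)$,
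\[\models\psi(a_\sigma,b_{\sigma|n},c_{n,i})\quad\text{if and only if}\quad i<\sigma(n).\]
\end{defn}

\begin{defn}
$T$ has the \emph{everywhere order property} if there are a nonempty interpretable set $Z$, a definable family of sets $U(d)$ forming a base for a Hausdorff topology on $Z$, a formula $\psi(z,u)$, and tuples $c_i$ ($i<\omega$) with the following property. For each $k<\omega$, every nonempty open set contains a $z$ such that $\psi(z,c_i)$ holds exactly when $i<k$.
\end{defn}

\begin{example}\label{bad}
The generic permutation is the Fra\"\i ss\'e limit of the finite sets with two linear orders $<_1$ and $<_2$. It has the everywhere order property: use the $<_1$-intervals and the formula $u<_2z$.

A dense, everywhere branching meet-tree with a level function $\ell$ onto a dense linear order has the $\omega$-order property. Choose levels $c_{n,i}$ increasing lexicographically. Choose points $a_\sigma=b_\sigma$ above these levels such that $\ell(a_{\sigma^\frown k}\wedge a_\sigma)=c_{\lg(\sigma),k}$. Then use the formula $u<\ell(x\wedge y)$.

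So does every nontrivial ordered abelian group. Choose positive $c_{n,i}$ with $c_{n+1,j}\ll c_{n,i}\ll c_{n,i+1}$, put $a_\sigma=b_\sigma=\sum_nc_{n,\sigma(n)}$, and use $y+2u<x$.
\end{example}

We need one combinatorial lemma. A \emph{node} is a strictly increasing finite sequence of countable ordinals, and a \emph{branch} is such a sequence of length $\omega$. Fix disjoint stationary sets $E_0,E_1\sbq\omega_1$, and let $S_\epsilon$ be the set of branches with supremum in $E_\epsilon$.

Given a function $j$ from nodes to $\omega_1$, let $\mathcal T_j$ be the tree of nodes $s$ with $s(m)\ge j(s|m)$ for all $m<\lg(s)$. A set of branches of $\mathcal T_j$ is \emph{dense above $s$} if each extension of $s$ in $\mathcal T_j$ lies on one of its members. It is \emph{nowhere dense} if it is dense above no node of $\mathcal T_j$.

\begin{lemma}\label{baire}
For $s\in\mathcal T_j$ and $\epsilon<2$, the set of branches of $\mathcal T_j$ through $s$ that lie in $S_\epsilon$ is not a countable union of nowhere dense sets.
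\end{lemma}

\begin{proof}
Given nowhere dense sets $X_n$, let $f_n$ send each node of $\mathcal T_j$ to an extension lying on no member of $X_n$. Choose a limit $\delta\in E_\epsilon$ above $s$ such that the nodes from $\delta$ are closed under each $f_n$ and are sent below $\delta$ by $j$. Starting from $s$, alternately apply the $f_n$ and append ordinals tending to $\delta$.
\end{proof}

\begin{theorem}\label{lower}
A theory with the $\omega$-order property or the everywhere order property is not controllable. If it is also NIP, then $KC_\lambda(\PC(T_1,T))=\infty$ for every $T_1$ and every $\lambda>2^{\aleph_0}$.
\end{theorem}

\begin{proof}
By Fact~\ref{karp}(3) we may assume that $T$ is NIP. Suppose that $\lambda>2^{\aleph_0}$ and that $\PC(T_1,T)$ realizes at most $\theta\ge\aleph_0$ $L_{\infty,\lambda}$-types of sequences of length less than $\lambda$. Put $\alpha=\beth_{(2^\theta)^+}$. We will build a model with a sequence of $\alpha$ configurations, of two alternating kinds. The bound on types will yield a densely ordered sequence of copies of them. We will then show that this is impossible.

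We refer to the two properties as Case~1 and Case~2. In Case~1 we write $\psi(z,u)$, with $z=(x,y)$. In Case~2 we treat $Z$ as a sort of our models, which affects nothing. By NIP there is an $n^*$ such that $\psi(z,c)$ changes truth value at most $n^*$ times along any indiscernible sequence of $z$'s.

\medskip\noindent\emph{The model.}
For each nonempty node $s$, let $I_s$ be a doubly transitive order containing points $p^-_s<p^\xi_s<p^+_s$, increasing in $\xi<\alpha$. Let $I$ be the sum of the $I_s$, with the nodes ordered first by length and then lexicographically. Let $\Gamma$ be the direct sum of the groups $\Aut(I_s)$.

Let $M\models T_1$ be $\aleph_1$-saturated and contain the witnesses. Add sorts for $\omega$ and for the finite subsets of $M$, and then add all functions and relations. Let $\mathcal U$ be a nonprincipal ultrafilter on $\omega$. Let $\mathcal V$ be an ultrafilter on the finite subsets of $M$ that contains $\{F:a\in F\}$ for each $a\in M$. Form the iterated ultrapower $M'$ generated by elements $e(t)$ for $t\in I$ and $F_j$ for $j<\omega_1$. For increasing indices, $R(e(t_1),\dots,e(t_k),F_{j_1},\dots,F_{j_l})$ holds if and only if
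\[\forall^{\mathcal U}n_1\dots\forall^{\mathcal U}n_k\,\forall^{\mathcal V}G_1\dots\forall^{\mathcal V}G_l\ R(\bar n,\bar G).\]
So $e$ is increasing. An element of a sort of $M$ that depends on no $F_{j'}$ with $j'\ge j$ belongs to $F_j$. The group $\Gamma$ acts on $M'$, fixing $M$ and each $F_j$. It therefore acts on $M''=(M')^\omega/\mathcal U$.

In Case~1, put $c_t=c_{\lg(s)-1,e(t)}$ for $t\in I_s$. Put $x^\xi_s=a_\sigma$ and $y^\xi_s=b_\sigma$, where $\sigma=(e(p^\xi_{s|1}),\dots,e(p^\xi_s))$.

In Case~2, put $c_t=c_{e(t)}$ and choose two functions in $M$. For finite $F$ and $z\in Z\cap F$, let $U(d(z,F))$ be a neighborhood of $z$ contained in every basic neighborhood of $z$ with parameters in $F$. Arrange that these sets are disjoint for distinct $z\in Z\cap F$. For nonempty $U(y)$, let $w(y,k)\in U(y)$ satisfy $\psi(z,c_i)$ exactly for $i<k$. Let $x^\xi_\emptyset$ be a fixed point of $Z$ in $M$, and for nodes $s^\frown j$ put
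\[y^\xi_{s,j}=d(x^\xi_s,F_j),\qquad x^\xi_{s^\frown j}=w(y^\xi_{s,j},e(p^\xi_{s^\frown j})).\]

In both cases, for a branch $\eta$ let $x^\xi_\eta\in M''$ be the class of $(x^\xi_{\eta|m}:m<\omega)$. In Case~2 the sets $U(y^\xi_{\eta|m,\eta(m)})$ decrease with $m$, so they all contain $x^\xi_\eta$. For $m\ge1$ put
\[z^\xi(\eta,m)=\begin{cases}(x^\xi_\eta,y^\xi_{\eta|(m-1)})&\text{in Case 1,}\\ x^\xi_{\eta|m}&\text{in Case 2.}\end{cases}\]
These elements have two properties.
\begin{itemize}
\item[(A)] For $t\in I_{\eta|m}$, $\psi(z^\xi(\eta,m),c_t)$ holds if and only if $t<p^\xi_{\eta|m}$.
\item[(B)] Suppose that $\xi_0<\xi_1<\cdots$, and that $\eta_0,\eta_1,\dots$ are lexicographically increasing branches with the same restriction to $m$. Then $(z^{\xi_i}(\eta_i,m):i<\omega)$ is indiscernible.
\end{itemize}
For (B), note that the points $p^{\xi_i}_{\eta_i|n}$ are ordered lexicographically by $(n,i)$.

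Let $\epsilon(\xi)$ be the parity of $\xi$. Let $N$ be the substructure of $M''$ generated by $M'$ and all $gx^\xi_\eta$ with $g\in\Gamma$ and $\eta\in S_{\epsilon(\xi)}$. It is elementary and $\Gamma$-invariant, and its $L$-reduct lies in $\PC(T_1,T)$. Each element of that reduct belongs to $F_j$ for all large $j$. Each tuple from $N$ has a \emph{support}: a subset of $I$ whose pointwise stabilizer in $\Gamma$ fixes the tuple, and which is the union of a finite set and finitely many sets
\[\{p^\xi_{\eta|m}:m\ge1\}\quad\text{with }\eta\in S_{\epsilon(\xi)}.\]

\medskip\noindent\emph{The copies.}
Let $Y^\xi$ list the $x^\xi_s$, the $y^\xi_s$ or $y^\xi_{s,j}$, and the $x^\xi_\eta$ for $\eta\in S_{\epsilon(\xi)}$. Let $C$ consist of the parameters of our formulas and the tuples $c_{p^\pm_s}$. Color the finite increasing sequences of pairs $(Y^{2\xi},Y^{2\xi+1})$ by their $L_{\infty,\lambda}$-types over $C$. Morley's argument with the Erd\H os--Rado theorem gives colors $\pi_n$ such that, for each $n$, some sequence of length $n$ has all its subsequences of length $k$ colored $\pi_k$, for every $k\le n$. Any realization of $\pi_n$ in $N$ extends, at any prescribed position, to a realization of $\pi_{n+1}$, because this is expressible in $L_{\infty,\lambda}$. So there is a $\QQ$-indexed sequence of pairs whose increasing $n$-tuples realize $\pi_n$.

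Choose $\epsilon:\QQ\to2$ with both fibers dense. Let $Y^q$ be the member of the $q$th pair of parity $\epsilon(q)$, and denote its entries by $x^q_s$, $x^q_\eta$, $z^q(\eta,m)$, and so on.

\medskip\noindent{\bf Claim 1.} \emph{There is a tree $\mathcal T=\mathcal T_j$ such that, if $\eta\in S_{\epsilon(q)}$ is a branch of $\mathcal T$ and $g\in\Aut(I_{\eta|m})$ fixes $x^q_\eta$, then $g$ fixes $z^q(\eta,m)$.}

\medskip
As $\QQ$ is countable, we may treat one $q$ at a time. In Case~1, choose $j(s)$ so that a support of $y^q_s$ misses $I_{s^\frown j}$ for all $j\ge j(s)$.

In Case~2, choose $i$ with $x^q_s\in F_i$, and put $U^*=U(d(x^q_s,F_i))$. Since $\Gamma$ fixes $F_i$, any $g\in\Gamma$ that moves $x^q_s$ satisfies $gU^*\cap U^*=\emptyset$. Every basic neighborhood of $x^\xi_s$ in $N$ contains $U(y^\xi_{s,j})$ for all large $j$. This is an $L_{\infty,\lambda}$-property, so it holds of $Y^q$ as well. Choose $j(s)$ so that $U(y^q_{s,j})\sbq U^*$ for $j\ge j(s)$. If $s=\eta|m$, then $x^q_\eta\in U^*$. This proves Claim~1.

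\medskip
Let $\eta\in S_{\epsilon(q)}$ be a branch of $\mathcal T$, and fix a support of $x^q_\eta$. There are $m(q,\eta)\ge1$ and a finite set $\Xi(q,\eta)$ of ordinals such that, for $m\ge m(q,\eta)$, the support meets $I_{\eta|m}$ in $\{p^\xi_{\eta|m}:\xi\in\Xi(q,\eta)\}$. Since $S_0\cap S_1=\emptyset$, these ordinals have parity $\epsilon(q)$. By Claim~1 and double transitivity, the truth value of $\psi(z^q(\eta,m),c_t)$ is constant on each open interval into which these points divide $I_{\eta|m}$. By (A) and the choice of $C$, it is true on the first interval and false on the last.

Enumerate $\QQ$ as $(q_k:k<\omega)$.

\medskip\noindent{\bf Claim 2.} \emph{There are nodes $s_0\lhd s_1\lhd\cdots$ in $\mathcal T$ and sets $X_k\sbq S_{\epsilon(q_k)}$, dense above $s_k$, with the following properties. For $\eta\in X_k$ we have $m(q_k,\eta)\le\lg(s_k)$, and $\Xi(q_k,\eta)=\{\xi_{k,1}(\eta)<\dots<\xi_{k,l_k}(\eta)\}$ has a fixed size $l_k$. For each $h$ there is an ordinal $\rho_{k,h}$ such that either}
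\begin{itemize}
\item \emph{$(k,h)$ is constant: $\xi_{k,h}=\rho_{k,h}$ on $X_k$; or}
\item \emph{$(k,h)$ is variable: $\xi_{k,h}<\rho_{k,h}$ on $X_k$, and $\{\eta\in X_k:\xi_{k,h}(\eta)\le\rho\}$ is nowhere dense for each $\rho<\rho_{k,h}$.}
\end{itemize}

By Lemma~\ref{baire}, $m(q_k,\eta)$ and $|\Xi(q_k,\eta)|$ are constant on a somewhere dense set of branches from $S_{\epsilon(q_k)}$ through the previous node. For each $h$ in turn, let $\rho_{k,h}$ be least such that $\xi_{k,h}\le\rho_{k,h}$ on a somewhere dense subset. Pass to the part where equality holds or the part where it fails, whichever is somewhere dense. Finally choose $s_k$ long enough. This proves Claim~2.

\medskip\noindent\emph{The contradiction.}
Give $(k,h)$ the \emph{label} $(\rho_{k,h},\omega,0)$ if it is constant, and $(\rho_{k,h},k,h)$ if it is variable. Order the labels lexicographically and add $\pm\infty$. This gives a well-ordered set $\Lambda$. If $\epsilon(q_k)\ne\epsilon(q_{k'})$, then $q_k$ and $q_{k'}$ have no label in common.

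Fix $n$, and put $s=s_n$ and $m=\lg(s)$. For $k\le n$ choose distinct immediate successors of $s$ in $\mathcal T$, ordered as the $q_k$ are. By induction on $k$ choose $\eta_k\in X_k$ through the $k$th of them. Do this so that each variable $\xi_{k,h}(\eta_k)$ exceeds every ordinal below $\rho_{k,h}$ of the form $\rho_{k',h'}$ with $k'\le n$, or $\xi_{k',h'}(\eta_{k'})$ with $k'<k$. The ordinals $\xi_{k,h}(\eta_k)$ are then ordered exactly as their labels.

Let $v^n_k(0),\dots,v^n_k(l_k)$ be the truth values of $\psi(z^{q_k}(\eta_k,m),c_t)$ on the successive intervals of $I_s$. By (B), for each $t\in I_s$ this formula changes value at most $n^*$ times as $q_k$ increases. By K\"onig's lemma there are functions $v_k$ such that each finite list $v_0,\dots,v_k$ equals $v^n_0,\dots,v^n_k$ for some $n\ge k$.

For $\beta\in\Lambda$ put $V(q_k,\beta)=v_k(i)$, where $i$ is the number of labels of $q_k$ that are at most $\beta$. For fixed $\beta$, any finitely many of these values are attained at a single $t\in I_{s_n}$, for a suitable $n$. So $q\mapsto V(q,\beta)$ changes value at most $n^*$ times. It is always true for $\beta=-\infty$ and always false for $\beta=+\infty$.

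Let $\beta$ be least such that $V(q,\beta)$ is false throughout some nonempty open interval of $\QQ$. For $\beta'<\beta$, $V(q,\beta')$ is then false for at most $n^*$ values of $q$. Only rationals of one parity can have $\beta$ as a label. Choose $n^*+1$ rationals of the other parity in the interval. Let $\beta'$ be the largest of their labels below $\beta$, or $-\infty$ if there is none. Then $V(q,\beta')=V(q,\beta)$ is false for all of them, a contradiction.
\end{proof}

\section{The dividing line}\label{line}

It remains to show that a failure of (L1) yields the $\omega$-order property, and that a failure of (L2) then yields the everywhere order property. In this section $T$ is finitely homogeneous and distal.

Let $\II=(c_t:t\in\RR)$ be indiscernible. The finite sets $K$ as in Fact~\ref{distal}(1) are closed under intersection, so there is a least one, $K(w)$. The definition applies to imaginaries too. Call an automorphism of $\C$ \emph{admissible} if it acts on $\II$ by an order automorphism of $\RR$. Every order automorphism that fixes $K(w)$ pointwise is induced by an admissible automorphism fixing $w$.

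\begin{lemma}\label{cut}
If $t\in K(w)$, there is a formula $\chi(u)$ over $w\cup\{c_s:s\ne t\}$ that holds of $c_s$ for $s$ just below $t$ and fails for $s$ just above $t$. It can be taken atomic or negated atomic. If $T$ weakly eliminates imaginaries, the first assertion also holds for imaginary $w$.
\end{lemma}

\begin{proof}
Let $J$ be an open interval with $J\cap K(w)=\{t\}$. If there is no such formula, then $(c_s:s\in J\setminus\{t\})$ is indiscernible over $w\cup\{c_s:s\notin J\}$, hence over its algebraic closure. By distality so is $(c_s:s\in J)$. Then $t$ can be removed from $K(w)$, a contradiction.
\end{proof}

\begin{lemma}\label{nontrivial}
If \textup{(L1)} fails, there are $\II$, $a$ and $b$ with $K(a)=K(b)=\emptyset\ne K(ab)$.
\end{lemma}

\begin{proof}
For arbitrarily large $k$ there are a set $A$ and tuples $a,b_0,\dots,b_k$ of a fixed length, such that the $b_i$ have the same type over $A$ and distinct types over $Aa$. For $i<j$ choose $c_{ij}\in A^r$ and an atomic formula $\varphi(a,y,c_{ij})$ that distinguishes $b_i$ from $b_j$. By Ramsey's theorem we may assume that $\varphi$ is fixed, and that its three truth values at $b_h$, $b_i$ and $b_j$ do not depend on $h<i<j$. The first differs from one of the other two.

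By Ramsey's theorem and compactness we obtain $a$ and an $a$-indiscernible sequence $(b_tc_t:t\in\RR)$ with two properties. All $b_t$ have the same type over $\II=(c_t)$, and $\varphi(a,b_s,c_t)$ and $\varphi(a,b_t,c_t)$ disagree for $s<t$. Take $b=b_0$.
\end{proof}

\begin{prop}\label{L1}
If $T$ does not have the $\omega$-order property, then it satisfies \textup{(L1)}.
\end{prop}

\begin{proof}
Suppose not, and fix $\II$ from Lemma~\ref{nontrivial}.

\medskip\noindent{\bf Claim.} \emph{There are no tuple $a$, finite sets $D_0\sbq D_1\sbq\cdots$ and reals $t_n$ such that $t_n\in K(aD_{n+1})\setminus(K(aD_n)\cup K(D_{n+1}))$ for all $n$.}

\medskip
Suppose there are. The $t_n$ are distinct. Lemma~\ref{cut} gives atomic or negated atomic formulas $\psi_n(a,b_n,u)$ that change from true to false at $t_n$, with $b_n$ from $D_{n+1}\cup\{c_s:s\neq t_n\}$. Passing to a subsequence, we may assume that $\psi_n=\psi$, that $(t_n)$ is monotone, and that $t_n\notin K(b_0\dots b_n)$. Choose disjoint open intervals $J_n\ni t_n$ missing $K(b_0\dots b_n)$, such that for $s\in J_n\setminus\{t_n\}$ the formula $\psi(a,b_n,c_s)$ holds exactly when $s<t_n$.

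Choose $s_{n,0}<s_{n,1}<\cdots$ in $J_n$ and put $c_{n,i}=c_{s_{n,i}}$. Let $g_{n,k}$ be admissible, fix $b_0\dots b_n$ and all $c_s$ with $s\notin J_n$, and move $t_n$ to a point just below $s_{n,k}$. For $\sigma$ of length $m$ put $g_\sigma=g_{0,\sigma(0)}\cdots g_{m-1,\sigma(m-1)}$, $a_\sigma=g_\sigma a$ and $b_\sigma=g_\sigma b_m$. For $n<m$ we have $b_{\sigma|n}=g_\sigma b_n$, and $g_\sigma$ acts on $J_n$ as $g_{n,\sigma(n)}$ does. So these tuples witness the $\omega$-order property. This proves the Claim.

\medskip
For finite $D$, say that $b$ \emph{disturbs} $a$ over $D$ if $K(Dab)\ne K(Da)\cup K(Db)$. Call $a$ \emph{inert} over $D$ if no tuple disturbs it. Some tuple is not inert over $\emptyset$. By the Claim there are therefore $D$ and $a$ such that $a$ is not inert over $D$, but
\begin{itemize}
\item[$(\dagger)$] $a$ is inert over $Db$ whenever $b$ disturbs $a$ over $D$.
\end{itemize}
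Property $(\dagger)$ is preserved by admissible automorphisms. It also passes to finite $D'\supseteq D$, since if $b$ disturbs $a$ over $D'$ then $D'b$ disturbs $a$ over $D$.

We next find two tuples, each inert over the other, that disturb each other. Choose $b$ and $t\in K(Dab)$, and an open interval $J\ni t$ missing $K(Da)\cup K(Db)$. Inductively, let $a_n$ be the image of $a$ under an admissible automorphism over $Db$ that is trivial outside $J$ and moves $t$ to some $t_n\notin K(Dba_0\dots a_{n-1})$. The Claim, with $b$ in the role of $a$, gives an $n$ with $t_n\in K(Da_0\dots a_n)$. Take a minimal subset of $\{a_0,\dots,a_n\}$ with this property. It has at least two members, as each $K(Da_i)$ misses $J$. Add all but two of them to $D$. After renaming, we have
\[t\in K(Daa')\setminus(K(Da)\cup K(Da')),\]
and by $(\dagger)$, $a$ is inert over $Da'$ and $a'$ is inert over $Da$.

Let $J$ now be an open interval with $J\cap K(Daa')=\{t\}$. Choose distinct $t=t_0,t_1,\dots$ in $J$. Put $v_0=a$ and $v_1=a'$. Let $v_{i+1}$ be the image of $v_{i-1}$ under an admissible automorphism over $Dv_i$ that is trivial outside $J$ and moves $t_{i-1}$ to $t_i$. Then $K(Dv_iv_{i+1})\cap J=\{t_i\}$, and each of $v_i,v_{i+1}$ is inert over $D$ and the other.

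We show by induction on $j-i$ that $t_i,\dots,t_{j-1}\in K(Dv_iv_j)$. For $j-i\ge2$, inertness gives
\[K(Dv_{i+1}v_j)\sbq K(Dv_iv_{i+1})\cup K(Dv_iv_j).\]
So $t_{i+1},\dots,t_{j-1}\in K(Dv_iv_j)$. Symmetrically, $t_i,\dots,t_{j-2}\in K(Dv_iv_j)$. Thus $|K(Dv_0v_j)|\ge j$ for all $j$, contradicting Fact~\ref{distal}(1).
\end{proof}

\begin{prop}\label{L2}
If $T$ weakly eliminates imaginaries, satisfies \textup{(L1)} and does not have the everywhere order property, then it satisfies \textup{(L2)}.
\end{prop}

\begin{proof}
Let $A$ be finite and closed, let $Y$ be $A$-definable, and put $X=Y^\perp$. Given a tuple $a$, regard its trace on $X$ as an imaginary $z$, with code $b$. If $z\perp_AY$, then $b\sbq X$ by Lemma~\ref{orth}(1). In that case every relation that $a$ defines on $X$ is definable over $Ab\sbq X$. So it suffices to derive the everywhere order property from $z\not\perp_AY$.

Let $Z$ be the set of $A$-conjugates of $z$. For $a'\equiv_Aa$ and a tuple $x$ from $X$, let $U(a',x)$ be the set of traces of the realizations of $\tp(a'/Ax)$. These sets form a base for a Hausdorff topology on $Z$. By Fact~\ref{distal}(2), tuples $x$ of one fixed length suffice.

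By Lemma~\ref{orth}(3), some $A$-indiscernible sequence $(y_t:t\in\RR)$ from $Y$ is not indiscernible over $Az$. Lemma~\ref{cut} gives a formula $\psi(z,y_s,w)$ that changes from true to false at some $t$. Here $w$ consists of $A$ and finitely many terms other than $y_t$. Choose $s_0<s_1<\cdots$ in a small interval around $t$, and put $c_i=(y_{s_i},w)$. Moving $t$ by admissible automorphisms over $w$, we get $z_k\in Z$ such that $\psi(z_k,c_i)$ holds exactly when $i<k$.

Given $U(a',x)$, choose an automorphism $\tau$ over $A$ with $z_k\in\tau U(a',x)$. Since $x\perp_AY$, some automorphism over $A$ and all the $c_i$ sends $\tau x$ back to $x$. It sends $z_k$ to a point of $U(a',x)$ with the same type over the $c_i$.
\end{proof}

\begin{theorem}\label{main}
Let $T$ be a finitely homogeneous distal theory that weakly eliminates imaginaries. The following are equivalent.
\begin{enumerate}
\item $T$ is controllable.
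\item The class of all homogeneous models of $T$ is controlled.
\item $T$ has neither the $\omega$-order property nor the everywhere order property.
\item $T$ is local.
\end{enumerate}
If these conditions fail, then $KC_\lambda(\PC(T_1,T))=\infty$ for all $T_1$ and all $\lambda>2^{\aleph_0}$.
\end{theorem}

\begin{proof}
$(2)\Rightarrow(1)$ holds because $\Hom(T)$ is pseudo-elementary. Theorem~\ref{lower} gives $(1)\Rightarrow(3)$ and the last assertion. Propositions~\ref{L1} and~\ref{L2} give $(3)\Rightarrow(4)$, and Theorem~\ref{upper} gives $(4)\Rightarrow(2)$.
\end{proof}

In the dp-minimal case the dividing line is a familiar one. A theory is \emph{dp-minimal} if, of any two sequences mutually indiscernible over a set, one remains indiscernible when any single element is added to that set. It is \emph{monadically NIP} if all its expansions by unary predicates are NIP. By \cite[Theorem 1.1]{BL}, monadic NIP is equivalent to dp-minimality together with \emph{endless indiscernible triviality}. The latter says that a sequence without endpoints which is indiscernible over each element of a set is indiscernible over the whole set.

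\begin{cor}\label{dpmin}
Let $T$ be as in Theorem~\ref{main} and dp-minimal. Then $T$ is controllable if and only if it is monadically NIP.
\end{cor}

\begin{proof}
Endless indiscernible triviality implies (L1), by Lemma~\ref{nontrivial}. Conversely, suppose that a sequence without endpoints is indiscernible over $a$ and over $b$, but not over $ab$. By NIP, the type over $ab$ of its increasing $r$-tuples is eventually constant. Pass to a subsequence of order type $\mathbb Z$ in which this type is still the eventual one, but some $r$ consecutive terms have another type. The images of $ab$ under the powers of a shift have distinct types over the subsequence, while the types of $a$ and of $b$ do not change. So (L1) fails.

It remains to derive (L2) from (L1) and dp-minimality. Let $X$ be definable over a finite closed $A$. Suppose that an element $b$ lies in neither $X^\perp$ nor $X^{\perp\perp}$. Lemma~\ref{orth}(3) gives an $A$-indiscernible sequence from each of these two sets that is not indiscernible over $Ab$. By orthogonality the two sequences are mutually indiscernible over $A$, contradicting dp-minimality. So $\C=X^\perp\cup X^{\perp\perp}$. In defining a relation on $X^\perp$, parameters from $X^{\perp\perp}$ matter only through their type over $A$. Hence $X^\perp$ is stably embedded.
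\end{proof}

\begin{example}
Let $T$ be the theory of the dense ordered binary tree. This is the Fra\"\i ss\'e limit of the finite binary meet-trees in which the cones above each point are marked left or right. Every term reduces to a meet of two variables, so $T$ is finitely homogeneous in a suitable language. It is monadically NIP and distal (see \cite[Section 6]{Ch}). Its closed sets are the meet-closed sets.

We check that $T$ weakly eliminates imaginaries. Let $e$ be definable over a closed set $C$ of least size, and let $C_0$ be the part of $C$ that is algebraic over $e$. Suppose that $C\ne C_0$, and let $c$ be maximal in $C\setminus C_0$. Then $C'=C\setminus\{c\}$ is closed. Choose a conjugate $C''$ of $C$ over $eC_0$ that misses $c$. The points of $C'\cup C''$ above $c$ all lie in $C''$, so $c\notin\ac{C'C''}$. Hence some automorphism over $C'e$ moves $c$. The $C'$-conjugates of $c$ form an open segment or a copy of the whole tree, and $\Aut(\C/C')$ acts primitively on them. So $e$ is definable over $C'$, contradicting minimality.

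Thus the homogeneous models of $T$ form a controlled class. By Example~\ref{bad}, once a level function is added, no pseudo-elementary class of such trees is controlled.
\end{example}

\end{document}
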